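\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{specthm}{Theorem}
\renewcommand{\thespecthm}{\Alph{specthm}}
\theoremstyle{definition}
\newtheorem{eg}[equation]{Example}

\DeclareMathOperator{\car}{char}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gt}{\tilde{\g}}
\newcommand{\Gt}{\widetilde{G}}
\newcommand{\tor}{\mathfrak{t}}
\newcommand{\ax}{\mathfrak{a}_x}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
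\newcommand{\qform}[1]{\langle #1 \rangle}

\begin{document}

\title[Generically free representations via semistability]{Generically free irreducible representations\\ via semistability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garibaldi and Guralnick classified the faithful irreducible representations $V$ of a simple algebraic group $G$ in which a generic vector has zero stabilizer in $\Lie(G)$.  We give a short proof that works in every characteristic, the special ones included.  A single application of Kempf's instability theorem settles all $V$ with $\dim V \ge 2\dim G$.  In the few cases that remain, the generic stabilizer is found by hand, by matching roots with weights.
\end{abstract}

\maketitle

Let $G$ be a simple linear algebraic group over a field $k$, with Lie algebra $\g$.  A representation $V$ of $G$ is \emph{generically free for $\g$} if $\g_v := \{ x \in \g \mid xv = 0 \}$ is zero for all $v$ in a dense open subset of $V$.  It is \emph{faithful} if the kernel of $G \to \GL(V)$ is trivial as a group scheme.  Over the complex numbers, an irreducible $V$ is generically free for $\g$ exactly when $\dim V > \dim G$ \cite{AVE}.  That result comes from comparing trace forms, a method that is lost in prime characteristic.  The general answer is due to Garibaldi and Guralnick, and our purpose is to reprove it.

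\begin{specthm}[\cite{GG:irred}, \cite{GG:special}] \label{MT}
A faithful irreducible representation $V$ of a simple linear algebraic group $G$ over a field $k$ is generically free for $\g$ if and only if $\dim V > \dim G$ and $(G, V, \car k)$ does not occur in Table \ref{exceptions}.
\end{specthm}

\begin{table}[htbp]
\begin{tabular}{cccrc}
$G$&$\car k$&highest weight&$\dim V$&$\dim \g_v$\\ \hline\hline
$\SL_8/\mu_4$&2&$\omega_4$&70&3\\
$\SL_9/\mu_3$&3&$\omega_3$&84&2\\
$\Spin_{16}/\mu_2$&2&$\omega_8$&128&4\\
$\Sp_8$&3&$\omega_3$&40&2\\
$\Sp_4$&5&$\omega_1+\omega_2$&12&1\\
$\SL_4$&$p$ odd&$p^e\omega_1+\omega_2$, $e \ge 1$&24&1\\
$\SL_4/\mu_2$&2&$2^e\omega_1+\omega_2$, $e \ge 2$&24&1
\end{tabular}
\caption{The exceptions, up to graph automorphism.  In each row, $\g_v$ is toral for generic $v$.} \label{exceptions}
\end{table}

The existing proof fills three papers.  The first \cite{GG:large} treats large $V$ by estimating, type by type, how many conjugates of a nilpotent or toral element are needed to generate $[\g,\g]$.  The second \cite{GG:irred} treats the smaller modules by means of Jordan forms, $\theta$-groups, computations in Magma, and the theses of Auld and Guerreiro.  The third \cite{GG:special} deals with \emph{special} characteristic, meaning 2 for types $B$, $C$, $F_4$ and 3 for type $G_2$.

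Here the large modules are handled all at once by the following bound.  Its proof takes less than a page and involves neither the root system nor the characteristic.

\begin{specthm} \label{large}
Let $V$ be a faithful irreducible representation of a semisimple group $G$ of dimension $d$.  If $\dim V > 2d(d-1)/(d+1)$, then $V$ is generically free for $\g$.
\end{specthm}

Section \ref{weights.sec} lists the restricted modules that escape this bound, and Section \ref{large.sec} proves the bound.  Section \ref{match.sec} gives an elementary lemma that reads off the generic stabilizer from a suitable list of weights, so that freeness and its failure are established by the same means.  Such lists are exhibited in Sections \ref{frame.sec}--\ref{A.sec}, and Theorem \ref{MT} is deduced in Section \ref{final.sec}.  Beyond standard facts on highest weight modules, we quote two results: a theorem of Kempf \cite{Kempf}, and L\"ubeck's tables of modules of small dimension \cite{luebeck}, on which the earlier proof also relies.  We use no result from \cite{GG:large}, \cite{GG:irred}, \cite{GG:special}, and no machine computation other than what went into those tables.

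Several ingredients have precedents.  Kempf's theorem is a familiar way to show that a tensor with an irreducible symmetry group is semistable, see \cite{BI} and \cite{CLZ}, and the one-parameter subgroup in Lemma \ref{tangent} is of the kind that relates slice rank to instability in \cite{capset} and \cite{Derksen}.  Counting pairs $(x,v)$ with $xv = 0$ is the method of \cite{AndreevPopov} and \cite{GG:large}; we sort the pairs by the rank of $x$ instead of its conjugacy class.  Lemma \ref{match} produces a relative section, as does \cite[Lemma 4.1]{GG:irred}, and its leading-term argument is in the spirit of \cite{Draisma}.  Mutually orthogonal weights have been used before to study some of the modules in Section \ref{frame.sec}; see \cite{GG:spin}, with its appendix by Premet, and \cite{GurLawther}.

\subsection*{Notation}
Generic freeness is unaffected by extending scalars.  As in \cite{GG:irred}, we therefore work over an algebraically closed field $k$, and irreducibility is understood over that field.  We put $p := \car k \ge 0$.  The condition $\g_v = 0$ is open in $v$, so it suffices to check it for one vector.

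Fix a maximal torus $T$ of $G$, with character group $X$ and Lie algebra $\tor = \Hom(X,k)$.  We write $\ell$ for the rank, $\Phi$ for the set of roots, $Q$ for the root lattice, and $e_\alpha$ ($\alpha \in \Phi$) for Chevalley root vectors.  The fundamental weights $\omega_i$, the coordinates $\eps_i$, and the inner product $(\ ,\ )$ are those of \cite{Bou}; this numbering differs from the one in \cite{GG:irred}.  The simply connected cover of $G$ is $\Gt$, and $L(\la)$ is its irreducible module of highest weight $\la$.  The Weyl conjugates of $\la$ are the \emph{extremal} weights of $L(\la)$; they have multiplicity 1.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Dominant weights and small representations} \label{weights.sec}

\begin{lem} \label{faith}
Suppose that the simple group $G$ acts faithfully on $L(\la)$.
\begin{enumerate}
\item \label{faith.X} $X = Q + \Z\mu$ for each weight $\mu$ of $L(\la)$.
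\item \label{faith.p} If $p > 0$, then $p \nmid \qform{\la, \alpha^\vee}$ for some simple root $\alpha$, which can be chosen short if $p$ is special.
\end{enumerate}
\end{lem}

\begin{proof}
The weights generate $X$ and are congruent modulo $Q$, whence \eqref{faith.X}.  If \eqref{faith.p} fails, then the action of $\Gt$ factors through the Frobenius map or the very special isogeny \cite[\S\S10, 11]{St:rep}.  Either way, some $e_\alpha$ acts as zero.
\end{proof}

For each type of rank at least 2 and each prime, \cite[Th.~4.4, Th.~5.1, App.~A]{luebeck} lists the restricted irreducible modules up to a dimension that exceeds $2 \dim G - 4$.  (For $p = 0$, every dominant weight counts as restricted, and one reads the entries for large $p$.)  Together with Steinberg's tensor product theorem, these lists give the following.

\begin{prop}[L\"ubeck] \label{small}
Let $G$ be simple and let $\la$ be a nonzero dominant weight.
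\begin{enumerate}
\item \label{small.1} Suppose that $\la$ is restricted, that it satisfies the conclusion of Lemma \ref{faith}\eqref{faith.p}, and that $\dim G < \dim L(\la) \le 2\dim G - 4$.  Then, up to graph automorphism, $\la$ is in Table \ref{small.table}.
\item \label{small.2} If $\Gt = \SL_n$ with $n \ge 3$ and $\dim L(\la) < 2n$, then up to Frobenius twist $L(\la)$ is $k^n$, its dual, or (for $n = 4$) $\wedge^2 k^4$.
\item \label{small.3} In types $B_\ell$ $(\ell \ge 3)$, $C_\ell$ $(\ell \ge 2)$, and $D_\ell$ $(\ell \ge 4)$, we have $\dim L(\la) \ge 2\ell$.  In types $B$ and $C$, the restricted $\la$ giving equality are $\omega_1$ for $C_\ell$ and, when $p = 2$, also $\omega_1$ for $B_\ell$ and $\omega_2$ for $C_2$.
\item \label{small.4} In types $G_2$, $F_4$, $E_6$, $E_7$, $E_8$, we have $\dim L(\la) \ge 6, 25, 27, 56, 248$ respectively.
\end{enumerate}
\end{prop}

\begin{table}[htbp]
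\begin{tabular}{lcccc}
type of $G$&$\la$&$p$&$\dim L(\la)$&Example\\ \hline\hline
$A_{n-1}$ ($3 \le n \le 8$)&$3\omega_1$&$\ne 2,3$&&\ref{A.3}\\
$A_{n-1}$ ($4 \le n \le 9$)&$\omega_1+\omega_2$&any&20 if $n = 4$, $p \ne 3$&\ref{A.21}\\
$A_{n-1}$ ($9 \le n \le 14$)&$\omega_3$&any&$\binom{n}{3}$&\ref{A.wedge3}\\
$A_4$&$\omega_2+\omega_4$&2&40&\ref{A4}\\
$A_7$&$\omega_4$&any&70&\ref{frames}\\
$A_8$&$\omega_4$&any&126&\ref{A.wedge4}\\
$B_\ell$ ($\ell \ge 2$), $D_\ell$ ($\ell \ge 3$)&$2\omega_1$&$\ne 2$&35 for $D_4$&\ref{frames}\\
$B_3$&$2\omega_3$&$\ne 2$&35&\ref{B3}\\
$B_7$&$\omega_7$&any&128&\ref{B7}\\
$B_8$, $D_9$&$\omega_\ell$&any&256&\ref{D9}\\
$C_2$&$\omega_1+\omega_2$&any&12 if $p = 5$&\ref{frames}\\
$C_4$&$\omega_3$&any&40 if $p = 3$&\ref{frames}\\
$C_4$&$\omega_4$&$\ne 2$&&\ref{frames}\\
$C_5$&$\omega_3$&2&100&\ref{C5}\\
$D_4$&$\omega_3+\omega_4$&2&&\ref{frames}\\
$D_8$&$\omega_8$&any&128&\ref{frames}
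\end{tabular}
\caption{The restricted modules left to consider.  Dimensions that are not shown play no role below.} \label{small.table}
\end{table}

We say that a root $\alpha$ \emph{moves} a weight $\mu$ of $V$ if $e_\alpha V_\mu \ne 0$.  For the modules in the table, this has a description that does not depend on $p$.

\begin{lem} \label{moves}
Let $\mu$ be an extremal weight of a module in Table \ref{small.table}.  A root $\alpha$ moves $\mu$ if and only if $(\mu, \alpha) < 0$.
\end{lem}

\begin{proof}
We may take $\mu = \la$, with weight vector $v$.  If $(\la,\alpha) \ge 0$, then $\la + \alpha$ is longer than $\la$ and so is not a weight.  If $(\la, \alpha) < 0$, then $e_{-\alpha} e_\alpha v = \pm\qform{\la, \alpha^\vee} v$, and we are done unless $p$ divides $\qform{\la,\alpha^\vee}$.  Up to the stabilizer of $\la$ in the Weyl group, this leaves the following cases.
\[
\begin{array}{cccc}
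\text{type}&\la&\alpha&\beta\\ \hline
A_{n-1}&2\eps_1+\eps_2&\eps_3-\eps_1&\eps_2-\eps_3\\
A_4&\eps_1+\eps_2-\eps_5&\eps_5-\eps_1&\eps_4-\eps_5\\
C_2&2\eps_1+\eps_2&-2\eps_1&\eps_1+\eps_2\\
C_2&2\eps_1+\eps_2&-\eps_1-\eps_2&2\eps_2\\
C_4, C_5, D_4&\eps_1+\eps_2+\eps_3&-\eps_1-\eps_2&\eps_2+\eps_4
\end{array}
\]
In each row, $\beta$ is a positive root, $\alpha - \beta$ is not a root, and $\gamma := \alpha + \beta$ is a root with $\qform{\la, \gamma^\vee} = -1$.  Hence $e_\beta e_\alpha v = [e_\beta, e_\alpha] v = \pm e_\gamma v \ne 0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Large representations} \label{large.sec}

In this section, $G$ is a $d$-dimensional semisimple subgroup of $\GL(V)$ that acts irreducibly, and $n := \dim V$.  We view $\g$ as a subspace of $\End(V)$.

We use the following theorem of Kempf \cite[Th.~3.4, Cor.~3.5]{Kempf}, which holds in all characteristics: \emph{Let $w \ne 0$ be a vector in a representation of a semisimple group $H$.  If $0$ is in the closure of the orbit $Hw$, then the stabilizer of $w$ in $H(k)$ lies in a proper parabolic subgroup of $H$.}

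For $x \in \g$, put
\[
\ax := \{ y \in \g \mid y(\ker x) \subseteq \im x \}.
\]

\begin{lem} \label{tangent}
If $x \in \g$ has rank $r > 0$ on $V$, then $n (\dim \ax + 1) \le 2rd$.
\end{lem}

\begin{proof}
Let $H := \SL(V) \times \SL(V)$ act on $\End(V)$ by $(a,b)y = ayb^{-1}$, and let $w$ span the line $\wedge^d \g$ in $\wedge^d \End(V)$.  As $G$ has no nontrivial characters, it embeds diagonally in $H$ and fixes $w$.  Every proper parabolic subgroup of $H$ preserves a nonzero proper subspace in one of the two copies of $V$, so none of them contains $G(k)$.  By Kempf's theorem, $0 \notin \overline{Hw}$.

Put $I := \im x$ and $K := \ker x$, and choose decompositions $V = I \oplus I' = K' \oplus K$.  Define a one-parameter subgroup $(a(t), b(t))$ of $H$ by letting $a(t)$ act on $I$, $I'$ and $b(t)^{-1}$ act on $K'$, $K$ as the scalars $t^{n-r}$, $t^{-r}$ respectively.  It has weight $jn - 2r$ on the summand $E_j$ of $\End(V)$, where
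\[
E_2 = \Hom(K', I), \quad E_1 = \Hom(K, I) \oplus \Hom(K', I'), \quad E_0 = \Hom(K, I').
\]
Now $x \in E_2$ and $\ax = \g \cap (E_2 \oplus E_1)$.  Extend $x$ to a basis of $\ax$ and then to a basis of $\g$.  Taking the wedge product of this basis shows that $w$ is a sum of vectors of weight at least $n(\dim \ax + 1) - 2rd$.  If that number were positive, then $(a(t), b(t))w$ would tend to $0$ as $t \to 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
Suppose that $\g_v \ne 0$ for every $v \in V$.  Then the variety
\[
Y := \{ (x,v) \in \g \times V \mid x \ne 0,\ xv = 0 \}
\]
has dimension at least $n+1$.  Let $Z_r \subseteq \g$ be the locally closed set of elements of rank $r$.  The fibers of $Y \to \g$ over $Z_r$ have dimension $n - r$, so $\dim Z_r \ge r+1$ for some $r > 0$.

Pick $x$ on a component of $Z_r$ of largest dimension.  The tangent space at $x$ to the variety of all endomorphisms of rank $r$ consists of the $y$ with $y(\ker x) \subseteq \im x$, as one sees by differentiating the minors of size $r+1$.  Thus $\ax$ contains the tangent space to $Z_r$ at $x$, and $r + 1 \le \dim \ax \le d$.  Lemma \ref{tangent} now gives
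\[
n \le 2d \cdot \frac{r}{r+2} \le 2d \cdot \frac{d-1}{d+1}. \qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Finding the generic stabilizer from the weights} \label{match.sec}

Let $V$ be a faithful irreducible representation of the simple group $G$.  Fix a list $\mu_1, \ldots, \mu_m$ of distinct weights of multiplicity 1, called \emph{sources}.  We assign weights to roots in $m$ steps.  At the outset every root is \emph{waiting}.
\begin{quote}
At step $j$, each waiting root $\alpha$ that moves $\mu_j$ \emph{claims} the weight $\mu_j + \alpha$, unless that weight was claimed at an earlier step.  A root stops waiting once it has claimed a weight.
\end{quote}
The list is \emph{complete} if every root claims a weight and no source is claimed.  A weight of $V$ is \emph{spare} if it is never claimed or has multiplicity greater than 1.  We write $\La$ for the subgroup of $X$ generated by the spare weights.

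\begin{lem} \label{match}
If the list is complete, then for generic $v \in V$ the stabilizer $\g_v$ is conjugate to the subalgebra $\Hom(X/\La, k)$ of $\tor$.  In particular, $V$ is generically free if $Q \subseteq \La$, or if $cX \subseteq \La$ for an integer $c$ that is nonzero in $k$.
\end{lem}

\begin{proof}
Let $v_j$ span $V_{\mu_j}$, and say that $\alpha$ claims the weight $\nu(\alpha)$ at step $j(\alpha)$.  Choose a linear form $f_\alpha$ on $V$ that vanishes on all weight spaces except $V_{\nu(\alpha)}$ and has $f_\alpha(e_\alpha v_{j(\alpha)}) = 1$.  The common kernel $V'$ of the $f_\alpha$ is $T$-stable of codimension $|\Phi|$.  Its weights are the spare ones, and it contains every $v_j$.

Put $v = \sum t_j v_j$ for indeterminates $t_j$.  Let $M_j$ be the square matrix with entries $f_\alpha(e_\beta v)$, where $\alpha$ and $\beta$ run over the roots still waiting when step $j$ begins.  Suppose that $t_j$ occurs in the $(\alpha, \beta)$ entry of $M_j$.  Then $\beta$ moves $\mu_j$, and $\mu_j + \beta = \nu(\alpha)$ was not claimed before step $j$.  So $\beta$ claims it at step $j$, which means that $\beta = \alpha$ and $j(\alpha) = j$.  Conversely, each such diagonal entry equals $t_j$.  Therefore $\det M_{j+1}$ is a coefficient of $\det M_j$, viewed as a polynomial in $t_j$.  Starting from the empty matrix $M_{m+1}$, we find that $\det M_1 \ne 0$.

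It follows that, for generic $v \in V'$, the map $x \mapsto xv$ induces a bijection $\bigoplus_\alpha k e_\alpha \to V/V'$.  Since $\tor v \subseteq V'$, injectivity gives $\g_v = \tor_v$.  This is $\Hom(X/\La, k)$, because $v$ has a nonzero component in each weight space of $V'$.  Surjectivity says that the action map $G \times V' \to V$ has surjective differential at $(1,v)$.  That map is thus dominant, so a generic vector of $V$ is conjugate to a generic vector of $V'$.

Finally, $Q \subseteq \La$ implies $\La = X$ by Lemma \ref{faith}\eqref{faith.X}.
\end{proof}

In the examples that follow, $G$ is the image of $\Gt$ in $\GL(V)$.  Except in Example \ref{A3}, $V$ and $p$ are as in Table \ref{small.table}, the sources are extremal, and Lemma \ref{moves} tells us which roots move them.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Example: orthogonal weights} \label{frame.sec}

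\begin{lem} \label{orth}
Let $V = L(\la)$ be in Table \ref{small.table}, put $c := (\la, \la)$, and suppose that $|(\la, \alpha)| < c$ for all roots $\alpha$.  Take as sources extremal weights $\mu_1, -\mu_1, \ldots, \mu_s, -\mu_s$, where the $\mu_i$ are pairwise orthogonal.  Then no source is claimed, and each root that is not orthogonal to all the $\mu_i$ claims a weight at the first source it moves.
\end{lem}

\begin{proof}
Let $i$ be minimal with $(\mu_i, \alpha) \ne 0$.  The first source moved by $\alpha$ is the $\mu \in \{\pm\mu_i\}$ with $(\mu,\alpha) < 0$.  The weight $\nu := \mu + \alpha$ is orthogonal to $\mu_1, \ldots, \mu_{i-1}$ and satisfies $0 < (\nu, \mu) < c$.  So $\nu$ is not a source.  Moreover $\nu$ determines $\mu$, hence $\alpha$, so no two roots compete for the same weight.
\end{proof}

\begin{eg}[orthogonal bases] \label{frames}
Let $H_4$ and $H_8$ be the Kronecker square and cube of $\left( \begin{smallmatrix} 1&1\\1&-1 \end{smallmatrix} \right)$.  Lemma \ref{orth} applies with $s = \ell$, and so provides a complete list, in the following cases.
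\[
\begin{array}{cclc}
\text{type}&\la&\mu_1, \ldots, \mu_\ell&c\\ \hline
B_\ell,\ D_\ell&2\omega_1&2\eps_1, \ldots, 2\eps_\ell&4\\
C_4&\omega_4&\text{the rows of $H_4$}&4\\
C_2&\omega_1+\omega_2&(2,1),\ (1,-2)&5\\
C_4,\ D_4&\eps_1+\eps_2+\eps_3&(1,1,1,0),\ (1,-1,0,1),&3\\
&&(1,0,-1,-1),\ (0,1,-1,1)&\\
A_7&\omega_4&\text{the last seven rows of $\frac12 H_8$}&2\\
D_8&\omega_8&\text{the rows of $\frac12 H_8$}&2
\end{array}
\]
In each case the inner product is integral on $X = Q + \Z\la$.  For $\chi \in X$ we have $c\chi = \sum (\chi, \mu_i) \mu_i$, so $cX \subseteq \La$.  Hence $V$ is generically free unless $p$ divides $c$.

Under the conditions on $p$ in Table \ref{small.table}, $p$ divides $c$ in four cases: $C_2$ with $p = 5$; $C_4$ with $\la = \omega_3$ and $p = 3$; and $A_7$ or $D_8$ with $p = 2$.  There $c = p$, and $\dim V = 12, 40, 70, 128$ equals $|\Phi| + 2\ell$.  So the sources are the only spare weights, and the lattice $\La$ has Gram determinant $p^\ell$.  The determinant of $X$ is $1, 1, 2, 1$ respectively, so $X/\La$ is an $\F_p$-vector space of dimension $1, 2, 3, 4$.  This yields four rows of Table \ref{exceptions}.
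\end{eg}

\begin{eg}[$B_3$, $2\omega_3$, $p \ne 2$] \label{B3}
Embed $\Spin_7$ in $\SO_8$ by the spin representation.  The module $L(2\omega_1)$ for $\SO_8$ restricts to a 35-dimensional module with highest weight $2\omega_3$, which must be $V$.  Generic freeness passes to subalgebras of $\End(V)$, so it holds for $\g$ by Example \ref{frames}.
\end{eg}

\begin{eg}[$C_5$, $\omega_3$, $p = 2$] \label{C5}
Take the sources $\pm(1,1,1,0,0)$, $\pm(1,-1,0,1,0)$, $\pm(1,0,0,1,1)$.  By Lemma \ref{orth}, only the roots $\pm 2\eps_5$ are waiting after four steps.  No weight $\pm\eps_1 \pm \eps_4 \pm \eps_5$ has been claimed by then: such a weight does not differ from $\pm(1,1,1,0,0)$ by a root, and the weights claimed at steps 3 and 4 are orthogonal to $(1,1,1,0,0)$.  So the last two roots claim $\pm(1,0,0,1,-1)$, and the list is complete.  As $\dim V = 100$ and there are 80 extremal weights, the ten remaining weights $\pm\eps_i$ have multiplicity 2.  Thus $\La = X$, and $V$ is generically free.
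\end{eg}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Example: spin representations} \label{spin.sec}

\begin{eg}[$B_7$] \label{B7}
Deleting the last coordinate identifies the half-spin weights of $D_8$ with the spin weights of $B_7$.  Use the sources for $D_8$ from Example \ref{frames}, the first two of which are $\pm\frac12(1, \ldots, 1)$.  A long root of $B_7$ first moves the same source, to the same weight, as it did for $D_8$.  A short root $\pm\eps_i$ behaves as $\pm(\eps_i + \eps_8)$ did.  So the list is again complete.  The weight formerly claimed by $\eps_i - \eps_8$ is now spare, and it is the sum of a source and $\eps_i$.  Hence $Q \subseteq \La$, and $V$ is generically free.
\end{eg}

\begin{eg}[$D_9$ and $B_8$] \label{D9}
Arrange the nine indices in a $3 \times 3$ array.  Record a half-spin weight of $D_9$ by the set of its positive coordinates; this is a subset of odd size, and a root that moves it changes it in two places.  As sources take the three rows, the whole array, and the three columns.  No two of these differ by a root, so none is claimed.

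The first four sources differ pairwise in six places, so no weight is reached from two of them.  Every root moves one of them, except for the $\eps_b - \eps_a$ with $a$ and $b$ in one row.  Each weight claimed so far contains some row or is disjoint from some row.  A waiting root $\eps_b - \eps_a$ moves the column through $a$ to a set meeting every row once.  It claims that set, because the columns also differ pairwise in six places.  The list is therefore complete.

The sets that meet the rows in 2, 2, and 1 points, in any order, are spare.  Their differences generate all the $\eps_b - \eps_a$, and one of them is a column plus a root $\eps_a + \eps_b$.  So $Q \subseteq \La$, and $V$ is generically free.  Restricting to $\Spin_{17} \subset \Spin_{18}$ gives the same conclusion for $B_8$.
\end{eg}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Example: groups of type $A$} \label{A.sec}

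For $\Gt = \SL_n$ we write weights as words, so that $112$ stands for $2\eps_1 + \eps_2$ and $12\bar5$ for $\eps_1 + \eps_2 - \eps_5$.  The root $\eps_b - \eps_a$ is denoted $a \to b$.  By Lemma \ref{moves}, it moves an extremal weight when $\eps_a$ has a larger coefficient than $\eps_b$.  We write $a \sim b$ if $\eps_a - \eps_b \in \La$.  If the list is complete and all indices are equivalent, then $V$ is generically free.

\begin{eg}[$3\omega_1$, $p \ne 2, 3$] \label{A.3}
Take the sources $111, 222, \ldots, nnn$.  The root $a \to b$ claims $aab$, and $3X \subseteq \La$.  So $V$ is generically free.
\end{eg}

\begin{eg}[$\omega_1 + \omega_2$, $n \ge 4$] \label{A.21}
Group the indices into pairs $(a,b) = (1,2), (3,4), \ldots$, leaving out $n$ if it is odd.  Begin the list with the weights $aab$.  For $c \ne a, b$, the roots $a \to b$, $a \to c$, $b \to c$ claim $abb$, $abc$, $aac$ respectively.  Continue with $nnb$ for the even $b < n$, in increasing order; here $b \to a$ claims $nna$.  Only roots starting at $n$ remain to be considered.
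\begin{itemize}
\item If $n$ is odd, then $n \to c$ claims $2cn$ for $c \ne 1$.  The root $n \to 1$ finds $12n$ already claimed, and claims $14n$ at the next step.
\item If $n$ is even, then $n \to n-1$ finds each $b(n-1)n$ already claimed.  We add a last source $22n$, where it claims $22(n-1)$.
\end{itemize}
In both cases the list is complete.

For $n \ge 5$, the weights $223$, $224$, and $44c$ ($c \ne 3, 4$) are spare, so all indices are equivalent.  For $n = 4$, the sources are $112$, $334$, $442$, $224$.  The sum of the first two is $-\eps_2 - \eps_4$, so $\La$ contains $\eps_2$, $\eps_4$, $2\eps_1$, $2\eps_3$.  This suffices if $p \ne 2$.  If $p = 2$, then $\dim V = 20$, so the four nonextremal weights have multiplicity 2.  Then $124$ and $234$ are spare too, and $\La = X$.  Thus $V$ is always generically free.
\end{eg}

\begin{eg}[$\omega_2 + \omega_4$, $n = 5$, $p = 2$] \label{A4}
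The following list is complete.
\[
\begin{array}{c|l|l}
\text{source}&\text{roots}&\text{weights claimed}\\ \hline
12\bar5&1 \to 3,4,5;\ \ 2 \to 3,4,5;\ \ 3, 4 \to 5&23\bar5, 24\bar5, 2;\ \ 13\bar5, 14\bar5, 1;\ \ 12\bar3, 12\bar4\\
35\bar1&3 \to 2,4,1;\ \ 5 \to 2,4,1;\ \ 2, 4 \to 1&25\bar1, 45\bar1, 5;\ \ 23\bar1, 34\bar1, 3;\ \ 35\bar2, 35\bar4\\
15\bar4&1 \to 2;\ \ 5 \to 3&25\bar4;\ \ 13\bar4\\
14\bar2&4 \to 3&13\bar2\\
45\bar3&4 \to 2&25\bar3
\end{array}
\]
As $\dim V = 40$ and there are 30 extremal weights, the five remaining weights $\eps_a$ have multiplicity 2.  So $\La = X$, and $V$ is generically free.
\end{eg}

\begin{eg}[$\wedge^3 k^n$, $9 \le n \le 14$] \label{A.wedge3}
Divide the indices into three or four \emph{blocks} of size 3, with at most two indices left over.  Call the leftover indices $u$ and $w$, or $u$ if there is only one.  Order the blocks cyclically.  Below, $x = \{x_0, x_1, x_2\}$ runs over the blocks, and $y$, $z$ are the two blocks following $x$.  A triple is \emph{scattered} if no two of its indices share a block.

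Begin the list with the blocks.  The weights claimed are all the triples with exactly two indices in one block.  The roots still waiting are the $x_i \to x_j$ and those starting at $u$ or $w$, and they can claim only scattered triples.

\emph{Suppose that $n = 9$ or $12$.}  Append the pairwise disjoint triples $x_0 y_1 z_2$.  Each waiting root moves exactly one of them, to a scattered triple, so the list is complete.  For $n = 12$, all the triples $x_i y_0 z_0$ are spare, so all indices are equivalent.

For $n = 9$, the sources are the rows and columns of a $3 \times 3$ array, and the spare weights are the 12 lines of the affine plane $\F_3^2$.  Two triples with $j$ common indices have inner product $j-1$.  So $\La$ is an orthogonal sum of four root lattices $A_2$, one for each parallel class, and has determinant $3^4$.  The lattice $X$ is integral of determinant 1.  Thus $\La$ has index 9 in $X$, and $3X \subseteq \La$ because $X$ lies in the dual of $\La$.  Hence $X/\La \cong (\Z/3)^2$.  The generic stabilizer is zero if $p \ne 3$, and has dimension 2 if $p = 3$, as in Table \ref{exceptions}.

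\emph{Suppose that $3 \nmid n$.}  Append all the $u x_0 y_2$ and then all the $u x_1 y_1$.  If $w$ is present, append next all the $w x_1 y_2$ and finally one triple $w x_2 y_0$.  The claims are as follows, where $c$ denotes an index in a block other than $x$ and $y$.  A root starting at $u$ or $w$ makes its claim at the first source where it is listed.
\[
\begin{array}{c|l|l}
\text{source}&\text{roots}&\text{weights claimed}\\ \hline
u x_0 y_2&x_0 \to x_1, x_2;\ \ y_2 \to y_0, y_1&u x_1 y_2,\ u x_2 y_2;\ \ u x_0 y_0,\ u x_0 y_1\\
&u \to c;\ \ u \to w&c x_0 y_2;\ \ w x_0 y_2\\
u x_1 y_1&x_1 \to x_2;\ \ y_1 \to y_0&u x_2 y_1;\ \ u x_1 y_0\\
w x_1 y_2&w \to c&c x_1 y_2\\
w x_2 y_0&w \to u&u x_2 y_0
\end{array}
\]
These weights are distinct.  Indeed, if a scattered triple contained two pairs of the form $x_i y_2$ with $i \le 1$, their common index would have subscript both equal to 2 and at most 1.  Every other move by a waiting root leads to a weight already claimed, so the list is complete.

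The triples $x_0 y_1 z_1$ and $x_1 y_1 z_1$ are spare, so $x_0 \sim x_1$.  Comparing with the sources $u x_1 y_1$, $u x_0 y_2$, and $w x_1 y_2$ gives in turn $u \sim z_1$, $y_2 \sim y_1$, and $w \sim u$.  So $V$ is generically free for $10 \le n \le 14$.
\end{eg}

\begin{eg}[$\wedge^4 k^9$] \label{A.wedge4}
Take the sources
\[
1289,\ 3479,\ 5678,\quad 1236,\ 2345,\ 1456,
\]
which form two orbits under $\sigma = (135)(246)(789)$.  No two share three indices, so none is claimed.  The first three meet pairwise in one index, so no weight is reached from two of them.  After three steps, the waiting roots are therefore
\[
1 \to 8,\quad 1 \to 9,\quad 2 \to 8,\quad 2 \to 9,\quad 3 \to 4,\quad 6 \to 5
\]
and their images under $\sigma$ and $\sigma^2$.  The six roots displayed move $1236$ to $2368$, $2369$, $1368$, $1369$, $1246$, $1235$.  The only other ways to reach one of these weights from a source are to apply $5 \to 2$ to $1456$ or $4 \to 1$ to $2345$, and neither root is waiting.  Applying $\sigma$, we see that every waiting root can reach a weight that no other root can claim.  So the list is complete.

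The weights $1357$, $1358$, $1378$, $2378$ and their images under $\sigma$ and $\sigma^2$ meet each source in at most two indices, so they are spare.  This gives $7 \sim 8$, $5 \sim 8$, $1 \sim 2$ and the images of these relations.  Hence all indices are equivalent, and $V$ is generically free.
\end{eg}

\begin{eg}[$A_3$, $q\omega_1 + \omega_2$, $q = p^e > 1$] \label{A3}
Here $V$ is the tensor product of $\wedge^2 k^4$ with a Frobenius twist of $k^4$.  In the coordinates of $D_3 = A_3$, it has the 24 distinct weights $\pm\eps_i + q\eta_j$, where the weights $\eta_1, \ldots, \eta_4$ of $k^4$ have coordinates $\pm\frac12$.  Root vectors act on the first factor only, so $\alpha$ moves $\pm\eps_i + q\eta_j$ if and only if $(\pm\eps_i, \alpha) < 0$.  The list
\[
\eps_1 + q\eta_1,\quad -\eps_1 + q\eta_2,\quad \eps_2 + q\eta_3,\quad -\eps_2 + q\eta_4
\]
is complete: the weights claimed are $\pm\eps_2 + q\eta_j$ for $j = 1, 2$ and $\pm\eps_3 + q\eta_j$ for all $j$.  The other twelve weights generate $\La$.  In particular $\La$ contains $\eps_1 \pm \eps_2$, which generate the kernel of the third coordinate $Q \to \Z$.  As $X = Q + \La$, the group $X/\La$ is cyclic.

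If $q = 2$, then the sources lie in $Q$ and have third coordinate $\pm 1$.  So $Q \subseteq \La$, and $V$ is generically free.  If $q > 2$, then twice the third coordinate defines a nonzero homomorphism $X/\La \to \Z/q$.  So the generic stabilizer has dimension 1, giving the last two rows of Table \ref{exceptions}.
\end{eg}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{MT}} \label{final.sec}

Put $d := \dim G$, and suppose first that $V$ is generically free.  Clearly $\dim V \ge d$.  If $\dim V = d$, then $G$ has a dense orbit in $V$.  But the determinant of the map $\g \to V$, $x \mapsto xv$, is then a nonzero $G$-invariant polynomial in $v$, homogeneous of degree $d$, and it cannot be constant on a dense set.  So $\dim V > d$.  By Examples \ref{frames}, \ref{A.wedge3}, and \ref{A3}, $V$ is not in Table \ref{exceptions}.

Conversely, suppose that $V = L(\la)$ has dimension greater than $d$ and is not generically free.  We must find it in Table \ref{exceptions}.  Theorem \ref{large} gives
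\[
d < \dim V \le \frac{2d(d-1)}{d+1} = 2d - 4 + \frac{4}{d+1}.
\]
This rules out $d = 3$.  So $G$ has rank at least 2, and $\dim V \le 2d - 4$.

\subsection*{Restricted highest weights}
If $\la$ is restricted, then $V$ is in Table \ref{small.table} by Lemma \ref{faith} and Proposition \ref{small}\eqref{small.1}.  The examples named there show that $V$ is in one of the first five rows of Table \ref{exceptions}.

\subsection*{Tensor decomposable representations}
Otherwise $p > 0$ and $\la = \la_0 + p\la_1$, with $\la_0$ restricted and $\la_1$ dominant and nonzero.  Lemma \ref{faith} shows that $\la_0 \ne 0$.  By Steinberg's theorem, $V \cong L(\la_0) \otimes L(\la_1)^{[p]}$ as a $\Gt$-module, where $[p]$ denotes the Frobenius twist.  Thus
\[
\dim L(\la_0) \cdot \dim L(\la_1) < 2d.
\]
We compare this with Proposition \ref{small}.  The exceptional types are impossible, and so is $D_\ell$, where $2d < 4\ell^2$.  In types $B_\ell$ and $C_\ell$ we have $2d = 2\ell(2\ell+1)$, so both factors have dimension $2\ell$; by Lemma \ref{faith}\eqref{faith.p}, $\Gt = \Sp_{2\ell}$ and $\la_0 = \omega_1$.  For $\Gt = \SL_n$ we have $2d < 2n^2$, so both factors have dimension less than $2n$, and when $n = 4$ they cannot both have dimension 6.  Up to graph automorphism, two cases remain.

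In the first, $\Gt = \SL_n$ or $\Sp_n$, and $L(\la_0) = k^n$.  As a module for $\gt := \Lie(\Gt)$, $V$ is a direct sum of at least $n$ copies of $k^n$.  A vector $v$ whose components span $k^n$ has $\gt_v = 0$.  The map $\gt \to \g$ is then injective, hence bijective, and $\g_v = 0$.  This contradicts our assumption.

In the second, $\Gt = \SL_4$ and $\la = p^e\omega_1 + \omega_2$ with $e \ge 1$.  Example \ref{A3} shows that $p^e > 2$, so $V$ is in one of the last two rows of Table \ref{exceptions}. \qed

\end{document}
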